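# Lumped-element SNAIL parametric amplifier with a four-pole response from two resonators

Claude

*Autonomous unpublished manuscript*

Impedance-matched Josephson parametric amplifiers are usually built as filter ladders. With N resonators they have an N-pole response, and at fixed pump strength their bandwidth falls with the power gain as $G^{-1/(2N)}$. Here we show that the same N resonators, with one pumped element and one pump tone, can give a 2N-pole response and a bandwidth proportional to $G^{-1/(4N-2)}$. We prove that this exponent is optimal, and we find the optimal prefactor for ripple up to 0.5 dB. We also give explicit two-resonator designs. At 20 dB gain, 0.5 dB ripple and equal pump strength, the new design has 2.04 times the bandwidth of the two-pole Chebyshev amplifier and 1.13 times that of the three-pole one. The results are analytical and hold in the linearized coupled-mode model.

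Multiplexed qubit readout requires a first-stage amplifier with flat gain over hundreds of megahertz and the least noise allowed by quantum mechanics [1]. Resonant Josephson amplifiers meet the noise requirement. Their bandwidth has been extended with tapers [2], with an auxiliary resonator [3], and with matching networks [4] that descend from the varactor prototypes of Matthaei and Getsinger [5,6].

Moskaleva et al. [7] combined one superconducting nonlinear asymmetric inductive element (SNAIL) with a lumped two-pole Chebyshev network and measured an average gain of 15 dB over 600 MHz. Joshi et al. [8] later used a two-pole network in a 20 dB SNAIL-array amplifier. Kaufman et al. [9] used a three-pole network, and Legendre prototypes have been tabulated up to four poles [10]. In all these prototypes, each further pole costs a further resonator.

Other approaches improve the gain–bandwidth relation with exceptional points [11] or a second pump tone [12,13]. The closest to ours is the detuned Bogoliubov amplifier of Metelmann et al. [12], in which one resonator gives a two-pole response. Its bandwidth is independent of gain when the pump is allowed to grow, but still scales as $G^{-1/2}$ at fixed pump strength.

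A ladder leaves half of its dynamics unused. An amplifier with N resonators has 2N poles, because each resonator acts at both the signal and the idler frequency. When all resonators are tuned to the band center, the two quadratures decouple, and N poles belong to the quadrature that is deamplified.

In this work we use all 2N poles, by detuning the resonators and cross-coupling them. A related saving is known for passive digital filters, where one complex all-pass section realizes a real filter of twice its order [14]. For an amplifier, the additional difficulty is to keep the network passive, the pumped circuit stable and the required pump small.

We work in the frame rotating at half the pump frequency, $\omega_0$, with the rotating-wave and stiff-pump approximations that underlie the prototype method [4]. The vector $a$ of N mode amplitudes obeys

$$\dot a=-(iH+\Gamma)a-i\,yy^{T}a^{\dagger}+\sqrt2\,L^{\dagger}a_{\rm in},\qquad a_{\rm out}=-a_{\rm in}+\sqrt2\,La. \tag{1}$$

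Here $H$ is Hermitian, $L$ holds the couplings to all ports and loss channels, and $\Gamma=L^\dagger L$. The vector $y$ selects the pumped element, and $g=\|y\|^2$ is the pump rate. For a resonator whose inverse inductance is modulated with relative depth $\varepsilon$, $g=\varepsilon\omega_0/4$. We compare amplifiers at equal $g$. The band is $|\omega|\le B$, and $G(\omega)$ is the phase-preserving power gain between a chosen input and output.

Our designs are lossless and have one port. For them $H$ and $y$ are real, and $L=\sqrt\gamma\,e^T$ with $e$ a real unit vector. Put $s=-i\omega$, $\mathsf M=s+\Gamma+iH$, and

$$P=\det\mathsf M,\qquad Q=y^T{\rm adj}(\mathsf M)\,y,\qquad f=e^T{\rm adj}(\mathsf M)\,y.$$

A tilde denotes conjugation of the coefficients of a function of $s$. Solving Eq. (1) for $y^Ta$ and $y^Ta^\dagger$ gives the idler amplitude, and hence

$$G=1+\left|\frac{2\gamma f\tilde f}{D}\right|^2,\qquad D=P\tilde P-Q\tilde Q. \tag{2}$$

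The real polynomial $D=s^{2N}+2\gamma s^{2N-1}+\dots$ is the characteristic polynomial of Eq. (1). The amplifier is stable when $D$ is Hurwitz, that is, when all its zeros have negative real part. With vacuum at the idler input, it adds the minimum noise of $(1-1/G)/2$ photons [1].

For $N=2$, resonator 1 contains the SNAIL and resonator 2 is linear. We take

$$H=\begin{pmatrix}\Delta_1&J\\J&\Delta_2\end{pmatrix},\qquad y=\sqrt g\,(1,0)^T,\qquad e=(3/5,\,4/5)^T. \tag{3}$$

This circuit has the two LC resonators and the coupling capacitor $C_{12}$ of Ref. 7. The resonators are now detuned in opposite directions, and each is connected to the port by a capacitor $C_{pk}$. To leading order in the couplings, $J=\omega_0C_{12}/(2\sqrt{C_1C_2})$ and $\gamma e_k^2=\omega_0^2Z_0C_{pk}^2/(2C_k)$, where $Z_0$ is the line impedance.

**Theorem 1.** *Each design in Table I has gain between $G_0$ and $G_0+0.5$ dB throughout $|\omega|\le B$. With the other parameters fixed, it is stable at every pump rate from zero up to $g$.*

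TABLE I. Two-resonator designs. Rates are in units of $B$, and the decimals are exact.

| $G_0$ | $g$ | $\gamma$ | $\Delta_1$ | $\Delta_2$ | $J$ |
|---|---|---|---|---|---|
| 15 dB | 1.17 | 0.605 | 0.385 | −0.942 | 0.929 |
| 20 dB | 1.54 | 0.625 | 0.437 | −1.050 | 1.116 |

Table II compares these designs with Chebyshev ladders that meet the same specification. Relative to the two-pole ladder, the bandwidth is larger by a factor of 1.83 at 15 dB and 2.04 at 20 dB. Equivalently, the same band needs about 5 dB and 6 dB less pump power. Within the model, the pump that gives a two-pole ladder 600 MHz at 15 dB gives the new circuit 1.1 GHz.

The new designs also exceed the three-pole ladder in bandwidth, by 10% and 13%, with one resonator fewer. At these gains a ladder needs four resonators to do better.

TABLE II. Pump rate $g/B$ required for 0.5 dB ripple. Smaller is better.

| Network | Resonators | 15 dB | 20 dB |
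|---|---|---|---|
| Two-pole Chebyshev (type used in Refs. 7, 8) | 2 | 2.142 | 3.139 |
| Three-pole Chebyshev (type used in Ref. 9) | 3 | 1.285 | 1.744 |
| **This work** | **2** | **1.170** | **1.540** |

The advantage grows with gain, and at high gain the design problem can be solved for every N. Write the allowed ripple $r$ (in dB) as $10^{r/20}=\coth\beta$, and set

$$n=2N-1,\qquad k_\beta=\frac{\sinh(\beta/2N)}{\sin(\pi/4N)}.$$

Let $\mathcal G_N$ be the supremum of $\min_{|\omega|\le B}G$ over all stable N-mode networks (1) with pump rate $g$ and ripple at most $r$. The networks may be lossy or nonreciprocal, may have any number of ports, and may have arbitrarily large passive rates.

**Theorem 2.** *Fix $N\ge2$ and $0<r\le0.5$ dB. As $B/g\to0$,*

$$\sqrt{\mathcal G_N}=\big(1+o(1)\big)\,\frac{k_\beta}{4\cosh\beta}\left(\frac{8g}{nB}\right)^{n}. \tag{4}$$

*This value is approached by lossless reciprocal one-port networks whose gain tends to a 2N-pole Chebyshev profile. If the ripple is unrestricted, $\sqrt{\mathcal G_N}\le(\tfrac14+o(1))(8g/nB)^n$, so the exponent cannot be improved.*

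For comparison, a Chebyshev ladder of $\ell$ resonators has

$$\sqrt{G_{\min}}\simeq\frac1{4\cosh\beta}\left(\frac{4g}{B}\sin\frac{\pi}{2\ell}\right)^{\ell}. \tag{5}$$

Setting $\ell=n$, we find that N optimally connected resonators exceed the ladder of $2N-1$ resonators in bandwidth by the factor

$$\frac{2\,k_\beta^{1/n}}{n\sin(\pi/2n)}>\frac4\pi .$$

For two resonators and 0.5 dB ripple, Eq. (4) reads $\sqrt{\mathcal G_2}\simeq1.87\,(g/B)^3$. The bandwidth then scales as $G^{-1/6}$ rather than $G^{-1/4}$, and it is 1.42 times that of the three-pole ladder. The limit is taken at fixed N, so it does not conflict with the Bode–Fano limit [15] for large networks at fixed gain.

These results have a definite scope. We report no measurement or circuit simulation, and we do not claim that the designs in Table I are exactly optimal at finite gain. At equal bandwidth their rates are all below the pump rate of the two-pole ladder, so they do not rely more heavily on the rotating-wave approximation. Its corrections must nevertheless be included in a layout with a large fractional bandwidth. We make no claim about saturation power. A Kerr shift or a frequency error affects a detuned design at first order, whereas it affects a ladder at second order.

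In summary, a degenerate parametric amplifier with a single SNAIL can obtain two poles from each resonator. Two resonators then give about twice the bandwidth of the two-pole Chebyshev amplifier and more than the three-pole one, with the same pump and the same minimum noise. For any number of resonators, Eq. (4) is the exact high-gain limit. The proofs are given in the supplementary material.

# Supplementary material

## CALCULATION OF THE TWO-RESONATOR RESPONSE

This section proves Theorem 1. Set $B=1$ and $x=\omega^2$, and define

$$\pi_0=J^2-\Delta_1\Delta_2,\qquad \delta=e_1^2\Delta_2+e_2^2\Delta_1-2e_1e_2J.$$

Equations (2) and (3) give $G-1=m^2/W$, where $W=|D(i\omega)|^2$ and

$$D=(s^2+\gamma s+\pi_0)^2+\big[(\Delta_1+\Delta_2)s+\gamma\delta\big]^2-g^2\big[(s+\gamma e_2^2)^2+\Delta_2^2\big], \tag{S1}$$

$$m=2\gamma g\big[(e_1\Delta_2-e_2J)^2-e_1^2x\big].$$

If $D=s^4+d_3s^3+d_2s^2+d_1s+d_0$, then $W=(x^2-d_2x+d_0)^2+x(d_1-d_3x)^2$. The parameters in Table I were obtained by matching these expressions to a four-pole equiripple function with one pair of real zeros, and then rounding. The verification below does not depend on how they were found.

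**Gain at 20 dB.** Substitution gives

$$D=s^4+1.25s^3+1.803406s^2+1.129370s+0.444948,\qquad m=4.463921-0.693x,$$

$$W=x^4-2.044312x^3+1.318745x^2-0.329368x+0.197979.$$

It follows that

$$\frac{m^2}{99}-W=x(1-x)(x-0.522156)^2+10^{-3}(3.065x^2-5.774x+3.300),$$

$$W-\frac{m^2}{111.2}=(x^2-1.022156x+0.1348)^2+10^{-3}(0.023x^2+1.844x+0.612).$$

**Gain at 15 dB.** Similarly,

$$D=s^4+1.21s^3+1.758796s^2+1.086598s+0.437234,\qquad m=2.423552-0.509652x,$$

$$W=x^4-2.053492x^3+1.338263x^2-0.357314x+0.191173,$$

$$\frac{m^2}{30.623}-W=x(1-x)(x-0.526746)^2+10^{-3}(1.172x^2-0.817x+0.630),$$

$$W-\frac{m^2}{34.481}=(x^2-1.026746x+0.137)^2+10^{-3}(2.523x^2-4.342x+2.061).$$

Each of the four quadratic remainders exceeds $1.8\times10^{-4}$ on $0\le x\le1$, while rounding contributes less than $10^{-5}$. Hence $100\le G\le112.2$ for the first design and $31.623\le G\le35.481$ for the second. These intervals lie within 20–20.5 dB and 15–15.5 dB.

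**Stability.** A monic quartic with positive coefficients is Hurwitz if and only if

$$\frac{d_1}{d_3}\Big(d_2-\frac{d_1}{d_3}\Big)-d_0>0.$$

Replace $g^2$ by $(1-\eta)g^2$ in Eq. (S1), with $0\le\eta\le1$. The coefficients remain positive. The left side becomes $0.368-0.857\eta+1.296\eta^2$ at 20 dB and $0.336-0.223\eta+0.432\eta^2$ at 15 dB. Both discriminants are negative. ∎

## PUMP RATE OF THE CHEBYSHEV LADDER

We recall the standard design [4,6,15] in our notation. In a ladder, the normalized admittance $Y=gP/Q=s+O(1)$ seen by the pumped element satisfies $Y=\tilde Y$. With $\rho=(Y-g)/(Y+g)$, the gain is $\sqrt G=(|\rho|+|\rho|^{-1})/2$. The $\ell$-pole Chebyshev prototype has

$$|\rho|^2=\frac{T_\ell^2(\omega/B)+\sinh^2\alpha_2}{T_\ell^2(\omega/B)+\sinh^2\alpha_1},$$

where $T_\ell$ is the Chebyshev polynomial. Let $R_-$ and $R_+$ be the values of $\sqrt G+\sqrt{G-1}$ at the minimum and maximum in-band gain. Then

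$$\sinh^2\alpha_2=\frac{R_-^2-1}{R_+^2-R_-^2},\qquad\cosh\alpha_1=R_-\cosh\alpha_2.$$

Passivity and stability place the poles and zeros of $\rho$ in the left half-plane. Summing them and using $\rho=1-2g/s+\dots$ gives

$$\frac gB=\frac{\sinh(\alpha_1/\ell)-\sinh(\alpha_2/\ell)}{2\sin(\pi/2\ell)}. \tag{S2}$$

For 0.5 dB ripple, $(\alpha_1,\alpha_2)=(4.2036,\,1.7628)$ at 15 dB and $(4.7923,\,1.7706)$ at 20 dB. These values give Table II. For $\ell=4$ they give $g/B=1.05$ and $1.37$. At high gain $\alpha_2\to\beta$ and $e^{\alpha_1}\simeq4\sqrt{G_{\min}}\cosh\beta$, which gives Eq. (5).

## SYNTHESIS WITH N RESONATORS

This section proves the lower bound in Theorem 2. From now on,

$$g=1,\qquad M=2N=n+1,\qquad F=4^{n-1}/n^n.$$

Let $E_\beta$ be the real Hurwitz polynomial with positive coefficients and $|E_\beta(i\omega)|^2=T_M^2(\omega)+\sinh^2\beta$. Its zeros are $i\zeta_k$, where

$$\zeta_k=\cos(\vartheta_k-i\beta/M),\qquad \vartheta_k=\frac{(2k-1)\pi}{2M},\qquad k=1,\dots,M.$$

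Since $\sum_k{\rm Im}\,\zeta_k=k_\beta$, we have $E_\beta=2^n(s^M+k_\beta s^n+\dots)$. On $[-1,1]$ its modulus ranges from $\sinh\beta$ to $\cosh\beta$. We construct a network with $D=s^M$ at $\gamma=0$, and then move its poles to those of a scaled $E_\beta$.

**Starting network.** Label the modes $0,\dots,N-1$, and let $e$ point along mode 0. Write

$$H=K+yy^T,\qquad K=\begin{pmatrix}\lambda&j^T\\ j&{\rm diag}(\nu_1,\dots,\nu_{N-1})\end{pmatrix}.$$

The term $yy^T$ is a detuning equal to the pump rate, as in the nondemolition scheme of Ref. 16. A real rotation of the modes localizes $y$ on one resonator, so this network has a single pumped element.

Put $P_K=\det(s+\Gamma+iK)$ and $Z=y^T(s+\Gamma+iK)^{-1}y$. The rank-one update formulas give $P=P_K(1+iZ)$ and $Q=P_KZ$. Therefore

$$D=P_K\tilde P_K\big[1+i(Z-\tilde Z)\big],\qquad f=e^T{\rm adj}(s+\Gamma+iK)\,y. \tag{S3}$$

With $\theta_k=k\pi/n$ for $1\le k\le N-1$, choose

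$$\lambda=0,\quad j=0,\quad \nu_k=\frac{2(-1)^{N+k}}{n\cos\theta_k},\quad y_k^2=\frac{2\tan^2\theta_k}{n^2},\quad y_0^2=\frac1n. \tag{S4}$$

The Chebyshev polynomial of the second kind satisfies

$$\prod_k\Big(1-\frac{t^2}{\cos^2\theta_k}\Big)=(-1)^{N-1}U_{n-1}(t)=1-\frac{n^2-1}{2}\,t^2+\dots$$

Comparing the $t^2$ and leading coefficients gives $\sum_k\tan^2\theta_k=n(n-1)/2$ and $\prod_k\cos^{-2}\theta_k=2^{n-1}$. Thus

$$\|y\|^2=1,\qquad y_0^2\prod_k\nu_k^2=F. \tag{S5}$$

Let $\Pi(s)=\prod_k(s^2+\nu_k^2)$. We claim that

$$1+\sum_k\frac{2y_k^2\nu_k}{s^2+\nu_k^2}=\frac{s^{2N-2}}{\Pi(s)}. \tag{S6}$$

Substitute $s=2i/(nt)$. The left side becomes $1+\sum_k(2y_k^2/\nu_k)\,t^2/(t^2-\cos^2\theta_k)$, and the right side becomes $(-1)^{N-1}/U_{n-1}(t)$. Both are even, bounded at infinity and equal to 1 at $t=0$. Since $U'_{n-1}(\cos\theta_k)=n(-1)^{k+1}/\sin^2\theta_k$, both have residue $(-1)^{N+k}\sin^2\theta_k/n$ at $t=\cos\theta_k$. This proves Eq. (S6).

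**Pole placement.** Keep the $\nu_k$ fixed. Vary $\lambda$, $j_k$ and $y_k^2$ for $k\ge1$, and adjust $y_0$ so that $\|y\|=1$. To first order in these $2N-1$ variations, Eqs. (S3) and (S6) give

$$D=(s+\gamma)^2\big(s^{2N-2}+\varphi\big)+s(s+\gamma)\psi+2\lambda y_0^2\,\Pi, \tag{S7}$$

$$\varphi=2\sum_k\frac{\nu_k\,\delta(y_k^2)\,\Pi}{s^2+\nu_k^2},\qquad\psi=4y_0\sum_k\frac{j_ky_k\,\Pi}{s^2+\nu_k^2}.$$

The $\nu_k^2$ are distinct and nonzero. Hence $\varphi$ and $\psi$ range independently over all even polynomials of degree at most $2N-4$.

At $\gamma=0$, $D$ is even for every real $H$. Its odd part divided by $2\gamma$ is therefore a monic polynomial of degree $n$ that depends smoothly on all parameters, also at $\gamma=0$. There, the first variations of the even part and of this quotient are

$$s^2(\varphi+\psi)+2\lambda y_0^2\Pi\qquad\text{and}\qquad s(\varphi+\psi/2).$$

They determine $\lambda$, $\varphi$ and $\psi$ uniquely. The map from the $2N-1$ parameters to the $2N-1$ nonleading coefficients of the two polynomials thus has an invertible derivative.

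Fix $\beta'>\beta$, and take $2\gamma=Bk_{\beta'}$. As $B\to0$, all the corresponding coefficients of the target

$$D=2^{-n}B^ME_{\beta'}(s/B)$$

tend to zero. By the implicit function theorem, this target is realized exactly for all small $B$, with parameters tending to (S4). The network is stable because the target is Hurwitz.

By Eqs. (S3) and (S5), $|f\tilde f|\to F$ uniformly on the band. Equation (2) then gives

$$B^n\sqrt{G(B\omega)}\to\frac{2^nFk_{\beta'}}{|E_{\beta'}(i\omega)|}\qquad\text{uniformly for }|\omega|\le1.$$

Since $\coth\beta'<\coth\beta$, the ripple is below $r$ for small $B$. Letting $\beta'\downarrow\beta$ and using $2^nF=\frac14(8/n)^n$ proves the lower bound in Eq. (4). ∎

## UPPER BOUND FOR ARBITRARY NETWORKS

We first identify the best limiting gain profile, and then bound its amplitude.

**Optimal profile**

**Lemma.** *Let $M\ge4$ and $\beta\ge1.774$. Suppose that $E$ is a real polynomial of degree at most $M$ with $\sinh\beta\le|E(i\omega)|\le\cosh\beta$ on $[-1,1]$. Then its coefficient $d$ of $s^{M-1}$ satisfies $d\le2^{M-1}k_\beta$.*

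The condition on $\beta$ holds whenever $r\le0.5$ dB.

*Proof.* Let $W_0=|E_\beta(i\omega)|^2$ and $V=|E(i\omega)|^2-W_0$. For $0\le t<1$, the polynomial $W_0+tV$ is even, positive and of degree $2M$. Let $E^{(t)}$ be its real Hurwitz spectral factor, with leading coefficient $p(t)>0$ and next coefficient $q(t)$.

By convexity, $h=(1-t)E_\beta+tE$ satisfies $|h|\le|E^{(t)}|$ on the imaginary axis. For $0\le\xi<1$, the polynomial $E^{(t)}-\xi h$ therefore has a positive leading coefficient and no imaginary zero. It is Hurwitz by continuity in $\xi$, so its coefficients are positive. Hence $q(t)\ge(1-t)q(0)+td$. Since $q(0)=2^{M-1}k_\beta$, it suffices to show that $q'(0)\le0$.

At the nodes $\omega_l=\cos(l\pi/2M)$, $0\le l\le2M$, the function $W_0$ alternates between $\cosh^2\beta$ and $\sinh^2\beta$. Thus $(-1)^lV(\omega_l)\le0$. The nodes are the zeros of $(\omega^2-1)W_0'$, whose derivative at $\omega_l$ has sign $(-1)^l$. Lagrange interpolation gives

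$$V(\omega)=(\omega^2-1)W_0'(\omega)\sum_l\frac{\mu_l}{\omega-\omega_l},\qquad\mu_l\le0.$$

The leading coefficients show that $p'(0)/p(0)=M\sum_l\mu_l$. The simple zeros $\zeta_k$ of $W_0$ move with velocity

$$-\frac{V(\zeta_k)}{W_0'(\zeta_k)}=-\sum_l\mu_l\,\frac{\zeta_k^2-1}{\zeta_k-\omega_l}.$$

Differentiating $q=p\sum_k{\rm Im}\,\zeta_k$, we obtain

$$\frac{q'(0)}{p(0)}=\sum_l\mu_l\Big[(M-1)k_\beta-(1-\omega_l^2)\tau(\omega_l)\Big],\qquad\tau(\omega)=\sum_k\frac{{\rm Im}\,\zeta_k}{|\zeta_k-\omega|^2}. \tag{S8}$$

It remains to show that the brackets are positive. Put $b=\beta/M$, $\omega=\cos\phi$ with $0\le\phi\le\pi$, and $\mathcal P(u)=\sinh b/(\cosh b-\cos u)$. The identity

$$|\zeta_k-\omega|^2=[\cosh b-\cos(\vartheta_k-\phi)]\,[\cosh b-\cos(\vartheta_k+\phi)]$$

gives

$$\tau(\omega)\sin\phi=\tfrac12\sum_k\big[\mathcal P(\phi-\vartheta_k)+\mathcal P(\phi+\vartheta_k)\big]-\sum_k\mathcal P(\phi+\vartheta_k).$$

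The $2M$ angles $\phi\pm\vartheta_k$ are equally spaced. The Fourier series $\mathcal P(u)=1+2\sum_{l\ge1}e^{-lb}\cos lu$ therefore bounds the first term by $M\coth\beta$. Also $\mathcal P\ge\tanh(b/2)$. Consequently

$$(1-\omega^2)\tau\le M\coth\beta-M\tanh(\beta/2M)\le1.06M-0.87.$$

On the other hand, $k_\beta>2\beta/\pi>1.129$, and $1.129(M-1)>1.06M-0.87$ for $M\ge4$. Thus $q'(0)\le0$. ∎

**Expansion of the response**

In quadratures, Eq. (1) has a real $M\times M$ drift matrix $A$ with

$$\tfrac12(A+A^T)=\mathbf x\mathbf x^T-\mathbf p\mathbf p^T-C^TC.$$

Here $\mathbf x$ and $\mathbf p$ are orthonormal quadratures of the pumped mode, and $C$ is the real form of $L$. Put $\kappa=-{\rm tr}A={\rm tr}\,C^TC$. Every eigenvalue of $C^TC$ is doubly degenerate, so $\|C\|^2\le\kappa/2$.

Up to a fixed unitary change of basis, the scattering matrix is $S=-I+2R$, with $R(s)=C(s-A)^{-1}C^T$. In the signal–idler basis it preserves commutators: $S\Sigma S^\dagger=\Sigma$ with $\Sigma={\rm diag}(I,-I)$. This has two consequences. The diagonal entry of $SS^\dagger$ at the chosen output is at least $2G-1$, and $(SS^\dagger)^{-1}=\Sigma SS^\dagger\Sigma$ has the same diagonal entry. Hence $4G-2\le\|S\|^2+\|S\|^{-2}$, and

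$$\sqrt G\le1+\|R\|. \tag{S9}$$

We next use the classical fact that a triangular matrix is determined off the diagonal by its Hermitian part. Choose an orthonormal Schur basis $v_1,\dots,v_M$ in which $A$ is upper triangular, with diagonal entries $\lambda_k$. Define

$$X_k=\mathbf x^Tv_k,\quad P_k=\mathbf p^Tv_k,\quad c_k=Cv_k,\quad u_k^2=|P_k|^2+\|c_k\|^2.$$

For a stable network,

$$u_k^2=|X_k|^2+|{\rm Re}\,\lambda_k|,\qquad\sum_k|X_k|^2=1,\qquad\sum_k|{\rm Re}\,\lambda_k|=\kappa, \tag{S10}$$

and for $k<l$,

$$A_{kl}=2\big(\bar X_kX_l-\bar P_kP_l-c_k^\dagger c_l\big),\qquad|A_{kl}|\le4u_ku_l. \tag{S11}$$

Inverting the triangular matrix expresses $R$ as a finite sum over chains:

$$R(s)=\sum_{k_1<\dots<k_m}\frac{c_{k_1}A_{k_1k_2}\cdots A_{k_{m-1}k_m}c_{k_m}^\dagger}{(s-\lambda_{k_1})\cdots(s-\lambda_{k_m})}. \tag{S12}$$

For imaginary $s$, each term has norm at most the product along its chain of the factors

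$$\frac{4u_k^2}{|s-\lambda_k|}\le4+\frac4{|s-\lambda_k|}. \tag{S13}$$

Consider any sequence of admissible networks with $B\to0$. It suffices to bound $\Lambda=\limsup B^n\sqrt{G_{\min}}$ along a further subsequence of every subsequence. We may therefore assume that $\kappa$ converges in $[0,\infty]$, and that each $\lambda_k/B$ either converges (a *near* eigenvalue) or tends to infinity (a *far* eigenvalue). Order the near eigenvalues first.

Let $\mathcal D$ be the monic polynomial whose zeros are the finite limits of $\lambda_k/B$. It is real. Fix $\omega\in[-1,1]$ with $\mathcal D(i\omega)\neq0$, and put $s=iB\omega$. The factor (S13) is $O(1/B)$ for a near eigenvalue and $o(1/B)$ for a far one. There are three cases.

**Two or more far eigenvalues**

Every chain of length at most $n$ contributes $o(B^{-n})$. It remains to consider the full chain.

If $\kappa\to\infty$, some eigenvalue has $|{\rm Re}\,\lambda_k|\ge\kappa/M$, so its factor is bounded. The other $n$ factors include a far one, and the chain is $o(B^{-n})$.

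If $\kappa$ is bounded, so are all $A_{kl}$ with $k<l$. Moreover $\|c_1\|\|c_M\|\le\kappa/2\le\sum_k|s-\lambda_k|$. The full chain is then

$$O\Big(\sum_l\prod_{k\ne l}|s-\lambda_k|^{-1}\Big)=o(B^{-n}).$$

By Eq. (S9), $\Lambda=0$ in this case.

**No far eigenvalue**

Now $\kappa/B\to\kappa'$, and $\mathcal D(z)=z^M+\kappa'z^n+\dots$. Since $\|c_k\|^2\le\kappa/2=O(B)$, chains of length at most $n$ are $o(B^{-n})$. By Eqs. (S10) and (S11) and the inequality of arithmetic and geometric means, the numerator of the full chain has norm at most

$$\frac\kappa2\,4^n\,u_1u_M\prod_{k=2}^nu_k^2\le\kappa\,4^{n-1}(u_1^2+u_M^2)\prod_{k=2}^nu_k^2\le\kappa F(1+\kappa)^n.$$

The scattering amplitude that defines $G$ is a fixed linear functional of $R$ plus a constant. Along a subsequence, Eq. (S9) therefore gives

$$B^n\sqrt{G(B\omega)}\to\frac{F'}{|\mathcal D(i\omega)|},\qquad0\le F'\le\kappa'F, \tag{S14}$$

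with $F'$ independent of $\omega$.

Let $\mathcal D_{\max}$ be the maximum of $|\mathcal D(i\omega)|$ on $[-1,1]$. Then $\Lambda\le F'/\mathcal D_{\max}$. If $F'>0$, the ripple constraint passes to the limit, and the Lemma applies to $\mathcal D\cosh\beta/\mathcal D_{\max}$. It gives $\kappa'/\mathcal D_{\max}\le2^nk_\beta/\cosh\beta$. Hence

$$\Lambda\le\frac{2^nFk_\beta}{\cosh\beta}, \tag{S15}$$

which is the constant in Eq. (4).

**Exactly one far eigenvalue**

Nonreal eigenvalues come in conjugate pairs, so the far one is eventually real. Write $\lambda_M=-\mu$. Then $\mu/B\to\infty$, $\kappa/\mu\to1$, and $\mathcal D$ has degree $n$.

Chains that omit a near eigenvalue are $o(B^{-n})$. The two remaining chains sum to

$$\frac{c_1A_{12}\cdots A_{n-1,n}}{\prod_{k\le n}(s-\lambda_k)}\left[c_n^\dagger+\frac{A_{nM}\,c_M^\dagger}{s+\mu}\right].$$

We have $|A_{nM}|=O(\sqrt{1+\kappa})$, $\|c_1\|=O(\min(1,\sqrt\kappa))$ and $\|c_M\|\le\sqrt\kappa$. Thus $\|c_1\|\,|A_{nM}|\,\|c_M\|/\mu$ is bounded, and replacing $s+\mu$ by $\mu$ changes the sum by $o(B^{-n})$. By Eq. (S11), the bracket then equals $w^\dagger$, where

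$$w=\Big[\Big(I-\frac{2c_Mc_M^\dagger}\mu\Big)c_n-\frac{2\bar P_Mc_M}\mu P_n\Big]+\frac{2X_n\bar X_M}\mu\,c_M.$$

The square bracket is a linear map $\mathcal L$ applied to the vector $(c_n,P_n)$, which has norm $u_n$. Since $\|c_M\|^2+|P_M|^2=|X_M|^2+\mu$,

$$\mathcal L\mathcal L^\dagger=I+\frac{4|X_M|^2}{\mu^2}\,c_Mc_M^\dagger.$$

With $\chi=2|X_M|\,\|c_M\|/\mu$, it follows that

$$\|w\|\le u_n\big(\sqrt{1+\chi^2}+\chi\big)\le u_n(1+2\chi).$$

Using $\|c_1\|\le u_1$ and $\|c_1\|\|c_M\|\le\kappa/2$, we bound the norm of the numerator by

$$4^{n-1}u_1\Big(u_1+\frac{2\kappa}{\mu}|X_M|\Big)\prod_{k=2}^nu_k^2\le\big(2+o(1)\big)\,4^{n-1}\big(u_1^2+|X_M|^2\big)\prod_{k=2}^nu_k^2\le2F+o(1).$$

The last step uses the mean inequality and $|X_M|^2+\sum_{k\le n}u_k^2=1+O(B)$. The limit in Eq. (S14) therefore holds again, now with $F'\le2F$.

The polynomial $|\mathcal D(i\omega)|^2$ is monic of degree $2n$. By Chebyshev's theorem, its oscillation on $[-1,1]$ is at least $2^{2-2n}$. If $F'>0$, the ripple constraint bounds this oscillation by $\mathcal D_{\max}^2/\cosh^2\beta$. Hence $\mathcal D_{\max}\ge2^{1-n}\cosh\beta$ and

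$$\Lambda\le\frac{2^nF}{\cosh\beta}.$$

This is below (S15), because $k_\beta>1$. The three cases together prove Eq. (4).

**Unrestricted ripple**

Apply Chebyshev's theorem to the odd part of $\mathcal D$, which has degree $n$. It gives $\mathcal D_{\max}\ge2^{1-n}\kappa'$ when there is no far eigenvalue, and $\mathcal D_{\max}\ge2^{1-n}$ when there is one. In both cases $\Lambda\le2^nF=\frac14(8/n)^n$. This completes the proof of Theorem 2. ∎

Equation (S12) also shows why no other choice of ladder prototype can reach this scaling. When the quadratures decouple, $A$ splits into two $N\times N$ blocks. Every nonzero chain then has at most N members, and $\sqrt{G_{\min}}=O\big((g/B)^N\big)$.
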